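\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Alt}{\mathsf{Alt}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\CAT}{\textup{CAT}}

\title[Streaming word problems without finite quotients]{Streaming word problems in groups without finite quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frenchspacing

\begin{abstract}
We construct an infinite $\CAT(0)$ group with no non-trivial finite quotient whose elements can be told apart by a randomized streaming algorithm in logarithmic space. This answers a question of Lohrey, L\"uck, Thumm and Xochitemol. The proof rests on a combination theorem for graphs of groups with virtually nilpotent edge groups, which also gives such algorithms for some non-linear hyperbolic groups.
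\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group with a finite generating set $S$. An {\em $\varepsilon$-distinguisher} for $G$ consists, for each $n\geq 2$, of a finite set $Q_n$ of states, a probability measure on $Q_n$, and a map $q\mapsto q\cdot a$ from $Q_n$ to itself for each letter $a\in S^{\pm1}$. One requires that, for any two words $u,v$ of length at most $n$, a random state $q$ satisfies $q\cdot u=q\cdot v$ with probability at least $1-\varepsilon(n)$ if $u=v$ in $G$, and with probability at most $\varepsilon(n)$ otherwise. The {\em space} used is $\log_2|Q_n|$. No uniformity in $n$ is assumed. By remembering its initial state, a distinguisher solves the word problem of $G$ in a single pass over the input. We say that $G$ has {\em logarithmic distinguishers} if, for every $c>0$, it has an $n^{-c}$-distinguisher using space $O(\log n)$.

Distinguishers were introduced by Lohrey, L\"uck, Thumm and Xochitemol \cite{LLTX}. Building on work of Lipton--Zalcstein \cite{LZ}, they proved that finitely generated linear groups have logarithmic distinguishers. They also showed that the property survives finite extensions, graph products and wreath products $A\wr G$ with $A$ abelian. Every group obtained in this way is residually finite, and they ask in the list of open problems of \cite{LLTX} whether a group that is not residually finite can have a distinguisher using space $O(\log n)$. We show that the group need not have any finite quotients at all.

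\begin{theorem}\label{main}
There exists an infinite finitely presented $\CAT(0)$ group which has logarithmic distinguishers and no non-trivial finite quotient.
\end{theorem}

The same list asks whether the word problem of every Gromov hyperbolic group has a randomized streaming algorithm in space $O(\log n)$, and points to the existence of non-linear hyperbolic groups. We obtain what appear to be the first non-linear cases.

\begin{theorem}\label{hyp}
There exists a non-linear Gromov hyperbolic group which has logarithmic distinguishers.
\end{theorem}

The space bound is optimal in both theorems, since groups of exponential growth require space $\Omega(\log n)$ by \cite{LLTX}. We do not settle the question for all hyperbolic groups. Our method applies only to sofic groups, and Sandhu--Thom \cite{ST} have constructed a hyperbolic group which is not sofic. Note also that $\CAT(0)$ groups without finite quotients have long been known, for instance the simple groups of Burger--Mozes \cite{BM}. The new feature in Theorem \ref{main} is the algorithm.

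Both results follow from a combination theorem. A finitely generated subgroup $C$ of $G$ is called {\em polynomially distorted} if the word length in $C$ is bounded above by a polynomial in the word length in $G$. This includes undistorted subgroups.

\begin{theorem}\label{comb}
Let $G$ be the fundamental group of a finite graph of finitely generated groups. Suppose that the vertex groups have logarithmic distinguishers, and that the edge groups are virtually nilpotent and polynomially distorted in $G$. Then $G$ has logarithmic distinguishers.
\end{theorem}

The condition on distortion is automatic when $G$ is hyperbolic or $\CAT(0)$. In particular the theorem covers Wise's non-Hopfian group \cite{Wise} and the $\CAT(0)$ groups of Leary--Minasyan \cite{LM}.

We now describe the proof. To produce finite quotients of an amalgamated product, one looks for finite quotients of the two factors which agree on the edge group. This is Baumslag's method \cite{Baumslag}, applied to quaternionic lattices in \cite{TT}. For the group of Theorem \ref{main}, only the trivial quotients agree. However, a distinguisher only needs actions on finite sets which agree at {\em most} points. Such approximate gluings were used by Collins--Dykema \cite{CD}, Elek--Szab\'o \cite{ES} and P\u{a}unescu \cite{Pau} to prove that soficity is preserved by amalgamation over amenable subgroups. We follow the scheme of \cite{CD}, in which both sets are cut into copies of a single tile and the tiles are matched at random. The additional work is to keep the sets of size polynomial in $n$ while treating all the exponentially many words of length $n$.

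\section{Amalgamated products without finite quotients}\label{s:groups}

We build the group of Theorem \ref{main} in two steps. The first is a variant of the HNN extensions of Leary--Minasyan \cite{LM}.

Let $A$ be the group of isometries of $\CC$ generated by the translations in $\Z[i]$ and the maps $z\mapsto iz$ and $z\mapsto\bar z$. Set $p=2+i$. Take two copies $A_1,A_2$ of $A$, and let
\[W=A_1\ast_{\Z[i]}A_2\]
be the amalgamated product in which the translation by $pz$ in $A_1$ is identified with the translation by $\bar pz$ in $A_2$, for every $z\in\Z[i]$. Let $x_j\in A_j$ be the translation by $1$, and set $g=[x_1,x_2]$.

\begin{lemma}\label{W}
The group $W$ acts properly and cocompactly on a proper $\CAT(0)$ space $X$ and has finite abelianization. The element $g$ has infinite order and lies in every finite-index subgroup of $W$.
\end{lemma}

\begin{proof}
Let $A_1$ act on $\CC$ in the given way, and conjugate the action of $A_2$ by the rotation $z\mapsto(p/\bar p)z$. The two actions agree on the edge group, so they define an isometric action of $W$. The Bass--Serre tree of $W$ is locally finite, and its vertex stabilizers act properly and cocompactly on $\CC$. We can therefore take for $X$ the product of this tree with $\CC$. The abelianization is finite because $W$ is generated by finitely many elements of finite order. Neither $x_1$ nor $x_2$ lies in the edge group, so $g$ is cyclically reduced of length four and has infinite order.

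Let $\varphi$ be a homomorphism from $W$ to a finite group, and let $I_j\subset\Z[i]$ be the group of translations in $A_j\cap\ker\varphi$. It is a non-zero ideal, stable under complex conjugation. Hence the non-associate primes $p$ and $\bar p$ divide $I_j$ with the same multiplicity $\alpha_j$. The ideals $\{z: pz\in I_1\}$ and $\{z:\bar pz\in I_2\}$ of $\Z[i]$ are equal. Comparing the multiplicities of $p$ and $\bar p$ in them gives
\[\max(\alpha_1-1,0)=\alpha_2,\qquad \alpha_1=\max(\alpha_2-1,0),\]
which forces $\alpha_1=\alpha_2=0$. Thus $I_1+p\Z[i]=I_2+\bar p\Z[i]=\Z[i]$. It follows that $\varphi(x_1)$ and $\varphi(x_2)$ both lie in the image of the edge group, which is abelian, and so $\varphi(g)=1$.
\end{proof}

Let $K$ be the finite-index subgroup of $W^6\rtimes\Alt_6$ formed by the elements $(w_1,\dots,w_6)\sigma$ with $w_1\cdots w_6\in[W,W]$. It contains the commuting elements
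\[h_1=(g,g,g,1,1,1)\,(1\,2\,3),\qquad h_2=(1,1,1,g,g,g),\]
which generate a copy of $\Z^2$. Let
\[\Delta=K\ast_{\Z^2}K\]
be the amalgamated product in which the pair $(h_1,h_2)$ of the first factor is identified with the pair $(h_2,h_1)$ of the second.

\begin{proposition}\label{Delta}
The group $\Delta$ is an infinite finitely presented $\CAT(0)$ group with no non-trivial finite quotient.
\end{proposition}

\begin{proof}
The group $K$ acts properly and cocompactly on $X^6$. Let $\gamma:\R\to X$ be an axis of $g$, parametrized with speed $1/\sqrt3$. The map
\[(s,t)\longmapsto\big(\gamma(s),\gamma(s),\gamma(s),\gamma(t),\gamma(t),\gamma(t)\big)\]
embeds $\R^2$ isometrically in $X^6$. On this plane, $h_1$ and $h_2$ act as orthogonal translations of the same length, so exchanging $h_1$ and $h_2$ is realized by the isometry $(s,t)\mapsto(t,s)$. By the equivariant gluing theorem \cite[Thm. II.11.18]{BH}, $\Delta$ acts properly and cocompactly on a complete $\CAT(0)$ space. It is clearly infinite and finitely presented.

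Let $\varphi$ be a homomorphism from $\Delta$ to a finite group. By Lemma \ref{W}, in each factor $K$ it kills every element of $W^6$ whose coordinates belong to $\{1,g\}$. It therefore kills $h_2$ in both factors, and hence $h_1$ in both factors. In each factor it then kills $(1\,2\,3)$, and so the whole of $\Alt_6$.

For $w\in W$, the elements $(w,w^{-1},1,1,1,1)$ and $(w,1,w^{-1},1,1,1)$ of $K$ are conjugate under $\Alt_6$, so $\varphi$ kills $(1,w,w^{-1},1,1,1)$. By $2$-transitivity, it kills every element with $w$ in one coordinate, $w^{-1}$ in another and $1$ elsewhere. The subgroup generated by these elements contains $[W,W]^6$, as one sees by taking commutators, and is therefore equal to $K\cap W^6$. Hence $\varphi$ is trivial on both factors.
\end{proof}

\section{Permutation models}\label{s:models}

A {\em model} of a group $G=\langle S\rangle$ is a non-empty finite set $\Omega$ with a right action of the free group on $S$. The {\em error} of a word $w$ is the proportion of points of $\Omega$ moved by $w$ if $w=1$ in $G$, and the proportion of points fixed by $w$ otherwise. We call $\Omega$ an {\em $m$-model} if every word of length at most $m$ has error at most $1/m$. The group is sofic when it has $m$-models for all $m$. See \cite{AC,Cor} for invariants measuring the size of such approximations.

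\begin{proposition}\label{models}
A finitely generated group has logarithmic distinguishers if and only if, for every $m\geq2$, it has an $m$-model of cardinality bounded by a polynomial in $m$.
\end{proposition}

\begin{proof}
If $m\geq\max(2n,n^c)$, an $m$-model with the uniform measure can serve as the set $Q_n$ of an $n^{-c}$-distinguisher. This proves one direction.

Conversely, let $n$ be large and let $Q=Q_n$ come from a $1/n$-distinguisher, with $|Q|$ polynomial in $n$. We first find an almost invariant measure on $Q$. Let $\mathcal A$ consist of the letters and the empty word. Let $\mu_t$ be the law of $q\cdot a_1\cdots a_t$, where $q$ is the random initial state and the $a_i$ are independent and uniform in $\mathcal A$. For $t\leq n/2$ and any word $w$ of length at most $n/2$, we have
\begin{equation}\label{e:mu}
\mu_t\{q: q\cdot w=q\}\ \begin{cases}\geq1-1/n&\text{if $w=1$ in $G$,}\\ \leq 1/n&\text{otherwise.}\end{cases}
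\end{equation}
Taking $w=aa^{-1}$ shows that $q$ can be recovered from $q\cdot a$ with $\mu_t$-probability at least $1-1/n$. By Fano's inequality, the entropies satisfy
\[H(a_*\mu_t)\geq H(\mu_t)-O(n^{-1}\log n)\qquad(a\in\mathcal A).\]
Since $0\leq H(\mu_t)\leq\log|Q|$, there is $t\leq n/2$ with $H(\mu_{t+1})-H(\mu_t)\leq O(n^{-1}\log n)$. The measure $\mu_{t+1}$ is the average of the $a_*\mu_t$, so for this $t$ the relative entropies satisfy
\[\frac1{|\mathcal A|}\sum_{a\in\mathcal A}D(a_*\mu_t\,\|\,\mu_{t+1})=H(\mu_{t+1})-\frac1{|\mathcal A|}\sum_{a\in\mathcal A}H(a_*\mu_t)=O(n^{-1}\log n).\]
Set $\mu=\mu_t$. As $\mathcal A$ contains the empty word, Pinsker's inequality gives $\|a_*\mu-\mu\|_1=O(n^{-1/3})$ for every letter $a$.

Now set $M=n|Q|$ and
\[\Omega=\{(q,j)\in Q\times\Z: 1\leq j\leq M\mu(q)\},\]
so that $M/2\leq|\Omega|\leq M$. For a letter $a$, define $f_a(q,j)=(q\cdot a,j)$ on the set of $(q,j)\in\Omega$ such that $q\cdot aa^{-1}=q$ and $(q\cdot a,j)\in\Omega$. Then $f_a$ is a partial bijection of $\Omega$ with inverse $f_{a^{-1}}$. The first condition excludes at most $M/n$ points. On the states which satisfy it, the map $q\mapsto q\cdot a$ is injective, and $\mu(q)\leq(a_*\mu)(q\cdot a)$. Hence the second condition excludes at most $M\|a_*\mu-\mu\|_1+|Q|$ further points.

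Extend $f_a$ to a permutation of $\Omega$ for each $a\in S$. If $w$ has length at most $m\leq n/2$, then $(q,j)\cdot w=(q\cdot w,j)$ outside a proportion $O(mn^{-1/3})$ of $\Omega$. By \eqref{e:mu}, the error of $w$ is at most $2/n+O(mn^{-1/3})$. Thus $\Omega$ is an $m$-model when $n$ is a sufficiently large constant multiple of $m^6$.
\end{proof}

By restricting models and taking products of them, we see that the property of having logarithmic distinguishers does not depend on the generating set, and passes to finitely generated subgroups and finite direct products. We also need the following two results.

\begin{theorem}[Lohrey--L\"uck--Thumm--Xochitemol \cite{LLTX}]\label{linear}
A finitely generated group which is linear over a field has logarithmic distinguishers. If a finite-index subgroup of a finitely generated group $G$ has logarithmic distinguishers, then so does $G$.
\end{theorem}

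\section{A polynomial Rokhlin lemma}\label{s:tiles}

In this section, $C$ is a virtually nilpotent group with a fixed finite generating set, and $B(r)$ is its ball of radius $r$ about the identity. We fix $d\geq1$ such that $|B(r)|\leq(r+1)^d$ for all $r\geq0$.

Given $L\geq1$ and $T\subset B(L)$, a {\em tile} in a model $\Omega$ of $C$ is an injective map $\tau:T\to\Omega$ such that
\[\tau(t)\cdot w=\tau(tw)\]
whenever $t\in T$ and $w$ is a word of length at most $2L$ with $tw\in T$. We use the same term for the image of $\tau$. The next lemma is a quantitative form of results of Ornstein--Weiss \cite{OW} and Weiss \cite{Weiss}.

\begin{lemma}\label{tiles}
For every integer $k\geq2$, there exist positive integers $L$ and $m$, bounded by a polynomial in $k$, and a non-empty set $T\subset B(L)$ with the following properties:
\begin{itemize}
\item[(i)] for each letter $z$, at most $|T|/k$ elements $t\in T$ satisfy $tz\notin T$,
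\item[(ii)] every $m$-model $\Omega$ of $C$ contains pairwise disjoint tiles covering at least $(1-1/k)|\Omega|$ points.
\end{itemize}
\end{lemma}

The proof uses twice the classical ball-growing argument, which we state first. For $j\geq2$, let $R(j)$ be the least positive integer $R$ such that $(1+1/j)^R>(R+1)^d$. We have $R(j)=O(j^2)$.

\begin{proposition}\label{carve}
Let $R=R(j)$, and let $Y$ be a finite graph whose balls of radius $R$ have at most $(R+1)^d$ vertices. One can delete at most $|Y|/j$ vertices and partition the others into sets, called clusters, so that no edge joins two different clusters, and each cluster lies within distance $R$ of one of its points, called its center.
\end{proposition}

\begin{proof}
Pick a vertex, and let $b_r$ be the cardinality of the ball of radius $r$ around it. By the choice of $R$, there is $r<R$ with $b_{r+1}\leq(1+1/j)b_r$. Make the ball of radius $r$ a cluster and delete the sphere of radius $r+1$, which has at most $b_r/j$ vertices. The subgraph induced on the remaining vertices still satisfies the hypothesis, and we conclude by induction.
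\end{proof}

\begin{proof}[Proof of Lemma \ref{tiles}]
Set $R_1=R(2k)$. Some finite-index subgroup $C_0$ of $C$ embeds in a group of unitriangular integer matrices \cite[Ch. 5]{Segal}. The entries of the elements of $C_0\cap B(2R_1+1)$ are bounded by a polynomial in $R_1$. Take the congruence subgroup of $C_0$ whose level is the first integer above this bound, and intersect its conjugates in $C$, of which there are at most $[C:C_0]$. This gives a normal subgroup $N$ of $C$, of index polynomial in $k$, with $N\cap B(2R_1+1)=\{1\}$.

Apply Proposition \ref{carve} to the Cayley graph of $C/N$, with $j=2k$. Lift each deleted vertex and each center to $B([C:N])$. If a center has been lifted to $c$, lift its cluster into $cB(R_1)$. All these lifts together form a transversal $T$ of $N$, contained in $B(L)$ for $L=[C:N]+R_1$.

Let $t\in T$ and let $z$ be a letter. If neither $t$ nor $tz$ projects to a deleted vertex, they project to the same cluster. The element $t'\in T$ representing $tz$ then satisfies $t'^{-1}tz\in N\cap B(2R_1+1)$, so $tz=t'\in T$. This leaves at most $2\cdot|T|/2k$ exceptions and proves (i).

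For (ii), set $j=2k|B(2L)|$, $R_2=R(j)$ and $\rho=R_2+2L$. Fix a geodesic word $\hat c$ for each $c\in C$. Call a point $x$ of a model {\em regular} if, for all words $u,u'$ of length at most $\rho$, we have $x\cdot u=x\cdot u'$ exactly when $u=u'$ in $C$. By induction on the length, it suffices that
\[x\cdot\hat cz=x\cdot\widehat{cz}\qquad\text{and}\qquad x\cdot\hat c_1\neq x\cdot\hat c_2\]
for all $c\in B(\rho-1)$, all letters $z$ and all distinct $c_1,c_2\in B(\rho)$. These are polynomially many conditions, each concerning a word of length at most $2\rho$. We can thus choose $m$ polynomial in $k$ so that every $m$-model $\Omega$ has at most $|\Omega|/j$ irregular points.

Let $Y$ be the graph on the regular points in which $x$ is joined to $x\cdot z$ for each letter $z$. Apply Proposition \ref{carve} to $Y$, and let $E\subset\Omega$ be the set of points which are irregular or deleted. Then $|E|\leq2|\Omega|/j$. For a cluster $P$ with center $x$, the map $c\mapsto x\cdot\hat c$ is a bijection from a subset $\tilde P$ of $B(R_2)$ onto $P$. The sets $\nu T$, for $\nu\in N$, partition $C$. Each of them that is contained in $\tilde P$ gives a tile $t\mapsto x\cdot\widehat{\nu t}$, because $x$ is regular. The tiles obtained in this way from all the clusters are pairwise disjoint.

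Suppose that $y=x\cdot\hat c\in P$, with $c\in\tilde P$, is not covered. The set $\nu T$ containing $c$ is not contained in $\tilde P$, so a shortest word $u$ with $cu\notin\tilde P$ has length at most $2L$. Since $x$ is regular, the point $y\cdot u$ lies outside $P$ and is the image of a point of $P$ under a letter. It cannot lie in another cluster, so it belongs to $E$. Since $y$ is regular, $y\cdot u=y\cdot\hat b$ for some $b\in B(2L)$. Every uncovered point of $\Omega$ therefore lies in
\[\bigcup_{b\in B(2L)}E\cdot\hat b^{-1},\]
a set with at most $|B(2L)|\,|E|\leq|\Omega|/k$ elements.
\end{proof}

\section{Proof of the theorems}\label{s:proofs}

We begin with the combination theorem, from which the other two follow quickly.

\begin{proof}[Proof of Theorem \ref{comb}]
For an oriented edge $e$ of the graph, write $o(e)$ for its origin, $\bar e$ for its reverse and $C_e=C_{\bar e}$ for its group. Fix finite generating sets of all the vertex groups $G_v$ and edge groups. Represent the image of each generator of $C_e$ in $G_{o(e)}$ by a word. This defines a substitution $u\mapsto u^e$ on words, compatible with formal inverses, which multiplies lengths by at most some integer $\beta\geq1$.

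A {\em path word} is an expression $g_0e_1g_1\cdots e_rg_r$, where $e_1\cdots e_r$ is an edge path and each $g_i$ is a word in the generators of the corresponding vertex group. Its length is $r+\sum|g_i|$. The elements of $G$ are the closed path words at a base vertex $v_0$, modulo the relations of the vertex groups and the relations $e\,u^{\bar e}\,\bar e=u^e$. A {\em pinch} is a subword $e_ig_ie_{i+1}$ in which $e_{i+1}=\bar e_i$ and $g_i$ represents an element of the image of $C_{e_i}$ under $u\mapsto u^{\bar e_i}$. By the normal form theorem \cite[\S I.5.2]{Serre}, a closed path word without pinches is trivial in $G$ if and only if $r=0$ and $g_0=1$ in $G_{v_0}$.

Represent each element of a finite generating set $S$ of $G$ by a closed path word, and its inverse by the inverse path word. Fix $n\geq2$. By Proposition \ref{models}, it is enough to construct an $n$-model of $G$ of polynomial size. Below, ``polynomial'' means bounded by a polynomial in $n$ depending only on the data fixed so far.

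\medskip
\noindent{\em Step 1: removing pinches.} A word $w$ of length at most $n$ in $S^{\pm1}$ gives a path word of length at most $\ell$, where $\ell=O(n)$ is a positive integer. As long as there is a pinch $e\,g\,\bar e$, choose a geodesic word $u$ of $C_e$ such that $g=u^{\bar e}$ in the vertex group, and replace the pinch by $u^e$. After at most $\ell$ steps we reach a path word $w'$ without pinches.

The two edge letters of each pinch were already present in the initial path word, and the pinch represents the same element as the portion of that word which they delimit. After conjugation by a fixed path from $v_0$ to $o(e)$, this element has length $O(\ell)$ in $G$. Since $C_e$ is polynomially distorted, $|u|$ is polynomial. Hence there is a polynomial integer $\Lambda\geq1$, independent of $w$, which bounds the lengths of all the words $u$ and of all the path words met in this process.

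\medskip
\noindent{\em Step 2: a random model.} Set $k=20n\ell\Lambda$. Apply Lemma \ref{tiles} to each edge group, obtaining $T_e$, $L_e$ and $m_e$, the same for $e$ and $\bar e$. Let $\Theta$ be a polynomial integer bounding all the numbers $|T_e|$, $L_e$ and $m_e$, and set
\[m=20n\ell\Theta^2+(\beta+1)(\Lambda+2\Theta),\qquad M=60n\ell^2\Theta.\]
By Proposition \ref{models}, each $G_v$ has an $m$-model $\Omega_v$ of polynomial size. The number of vertices is fixed. So, after replacing each $\Omega_v$ by a disjoint union of copies of itself, we may assume that they all have the same polynomial cardinality $U\geq2\Theta(M+\ell)$.

Since $m\geq\beta m_e$, the substitution $u\mapsto u^e$ makes $\Omega_{o(e)}$ an $m_e$-model of $C_e$. Choose disjoint tiles $\tau_{e,1},\dots,\tau_{e,M_e}$ covering at least $(1-1/k)U$ of its points, and call them the {\em $e$-tiles}. Discarding tiles from the larger of the two families, we may assume that $M_e=M_{\bar e}$. The covering bound still holds, and $M_e\geq U/2\Theta\geq M+\ell$.

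For each pair $\{e,\bar e\}$ independently, choose a uniformly random permutation $\sigma_e$ of $\{1,\dots,M_e\}$. Let $e$ act as the bijection $\Omega_{o(e)}\to\Omega_{o(\bar e)}$ given on the tiles by
\[\tau_{e,j}(t)\cdot e=\tau_{\bar e,\sigma_e(j)}(t),\]
and by a fixed bijection between the uncovered sets. Let $\bar e$ act as its inverse. Every path word now acts as a bijection, so $\Omega_{v_0}$ becomes a random model of $G$.

Let $z$ be a letter of $C_e$. The path words $e\,z^{\bar e}\,\bar e$ and $z^e$ agree at $\tau_{e,j}(t)$ whenever $tz\in T_e$. They therefore differ on a proportion at most $2/k$ of the points, and $e\,u^{\bar e}\,\bar e$ differs from $u^e$ on a proportion at most $2|u|/k$. Moreover, the words $g$ and $u^{\bar e}$ of Step 1 have total length at most $(\beta+1)\Lambda\leq m$, so they differ on a proportion at most $1/m$. Consequently, for every choice of the $\sigma_e$, the permutations defined by $w$ and $w'$ differ on a proportion at most
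\begin{equation}\label{e:pinch}
\ell\Big(\frac1m+\frac{2\Lambda}k\Big)\leq\frac3{20n}.
\end{equation}

\medskip
\noindent{\em Step 3: words without pinches.} Suppose that $w'=g_0e_1g_1\cdots e_rg_r$ with $1\leq r\leq\ell$. Let $x$ be a uniformly random point of $\Omega_{v_0}$, independent of the $\sigma_e$. We claim that
\begin{equation}\label{e:free}
\mathbb P(x\cdot w'=x)\leq\frac3{20n}.
\end{equation}
Set $y_1=x\cdot g_0$, $z_i=y_i\cdot e_i$ and $y_{i+1}=z_i\cdot g_i$, so that $y_{r+1}=x\cdot w'$. Each of these points is uniformly distributed in its set $\Omega_v$. We say that the $i$-th crossing {\em uses} the $e_i$-tile containing $y_i$ and the $\bar e_i$-tile containing $z_i$, if they exist. We call it {\em fresh} if $y_i$ lies in an $e_i$-tile which no earlier crossing has used.

Condition on the points $x,y_1,z_1,\dots,z_{i-1},y_i$, and suppose that the first $i$ crossings are fresh. This conditioning prescribes only $i-1$ matched pairs of tiles, none of which involves the $e_i$-tile containing $y_i$. The partner of that tile is therefore uniform among at least $M$ tiles. It follows that
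\begin{equation}\label{e:spread}
\text{$y_{i+1}$ takes each value with conditional probability at most $1/M$.}
\end{equation}

The first crossing fails to be fresh with probability at most $1/k$. If $i<r$ and the first $i$ crossings are fresh but the next one is not, then one of the following occurs.
\begin{itemize}
\item[(a)] The point $y_{i+1}$ lies in no $e_{i+1}$-tile. This has probability at most $1/k$.
\item[(b)] The point $y_{i+1}$ lies in a tile used by one of the first $i-1$ crossings, or in the $e_i$-tile containing $y_i$. These tiles are determined by the conditioning and contain at most $2\ell\Theta$ points. By \eqref{e:spread}, this case contributes probability at most $2\ell\Theta/M$.
\item[(c)] We have $e_{i+1}=\bar e_i$, and the points $z_i$ and $z_i\cdot g_i$ lie in the same $\bar e_i$-tile. Then $z_i$ is fixed by $g_i(u^{\bar e_i})^{-1}$, where $u$ is a chosen geodesic word for one of the at most $\Theta^2$ elements of $T_{e_i}^{-1}T_{e_i}$. Each word $g_i(u^{\bar e_i})^{-1}$ has length at most $\Lambda+2\beta\Theta\leq m$, and is non-trivial in the vertex group because $w'$ has no pinch. This case has probability at most $\Theta^2/m$.
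\end{itemize}
Finally, by \eqref{e:spread}, the probability that all $r$ crossings are fresh and $y_{r+1}=x$ is at most $1/M$. Altogether,
\[\mathbb P(x\cdot w'=x)\leq\frac\ell k+\frac{2\ell^2\Theta+1}M+\frac{\ell\Theta^2}m\leq\frac3{20n},\]
which proves \eqref{e:free}.

\medskip
\noindent{\em Step 4: one model for all words.} If $w'$ contains no edge letter, it is a word of length at most $m$ in the generators of $G_{v_0}$, and its error is at most $1/m$. Otherwise $w\neq1$ in $G$ and \eqref{e:free} applies. In both cases, \eqref{e:pinch} shows that the expected error of $w$ in our random model is at most $1/2n$.

We conclude with Newman's sampling argument \cite{Newman}. Take the disjoint union of $J$ independent copies of the random model. By Hoeffding's inequality, the error of $w$ in this union exceeds $1/n$ with probability at most $\exp(-J/2n^2)$. There are at most $(2|S|+1)^n$ words of length at most $n$. If $J$ is the least integer greater than $2n^3\log(2|S|+1)$, some outcome is therefore an $n$-model of $G$. Its cardinality $JU$ is polynomial.
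\end{proof}

In the two remaining proofs we use the fact that finitely generated abelian subgroups of $\CAT(0)$ groups and of hyperbolic groups are undistorted \cite[Thm. III.$\Gamma$.4.10]{BH}.

\begin{proof}[Proof of Theorem \ref{main}]
We keep the notation of Section \ref{s:groups}. The group $A$ is linear, so it has logarithmic distinguishers by Theorem \ref{linear}. The group $W$ is an amalgamated product of two copies of $A$ over $\Z^2$ and is $\CAT(0)$ by Lemma \ref{W}, so Theorem \ref{comb} applies to it. The property then passes to $W^6$, to its finite-index subgroup $K\cap W^6$, and to $K$ by Theorem \ref{linear}. By Proposition \ref{Delta}, the group $\Delta=K\ast_{\Z^2}K$ is infinite, finitely presented and $\CAT(0)$, and has no non-trivial finite quotient. A second application of Theorem \ref{comb} shows that it has logarithmic distinguishers.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hyp}]
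By a theorem of Tholozan--Tsouvalas \cite[Thm. 1.1]{TT}, there are cocompact lattices $\Gamma_1,\Gamma_2$ in $\Sp(2,1)$ and infinite order elements $\gamma_j\in\Gamma_j$ such that $\Gamma_1\ast_{\gamma_1=\gamma_2}\Gamma_2$ is Gromov hyperbolic and is not linear over any field (see \cite{CST} for earlier examples of this kind). The two lattices have logarithmic distinguishers by Theorem \ref{linear}, and the cyclic edge group is undistorted. The conclusion follows from Theorem \ref{comb}.
\end{proof}

\end{document}
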